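\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\let\epsilon\varepsilon

\title{Graphs without a rainbow path of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H os--Gallai theorem tells how many edges force a path of length $\ell$. In its rainbow version, $k$ graphs share a vertex set, and one asks for the density $f(k,\ell)$ which, when exceeded by each of them, forces a path with $\ell$ edges taken from different graphs. This density was known for $\ell\le3$, and for three values of $k$ when $\ell=4$. For every $\ell$ we determine $f(k,\ell)$ when $k$ is sufficiently large, and when $k$ is a multiple of $\ell-1$ not exceeding $\binom{\ell-1}{2}$. For all other pairs we find it up to a factor that tends to $1$ as $k/\ell\to\infty$.
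\end{abstract}

\section{Introduction}\label{sec:intro}

The Tur\'an number of a graph $F$ is the largest number of edges in an $n$-vertex graph with no copy of~$F$. For paths it is governed by the theorem of Erd\H os and Gallai~\cite{EG59}: more than $(\ell-1)n/2$ edges force a path of length $\ell$, that is, a path with $\ell$ edges.

The problem has several rainbow versions. Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV07} studied properly edge-colored graphs. We follow another line, in which $G_1,\dots,G_k$ are arbitrary graphs on the same vertices, the edges of $G_c$ have color $c$, and a subgraph is \emph{rainbow} if its edges come from distinct graphs. Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV04} maximized the total number of edges avoiding a rainbow clique. Aharoni, DeVos, de la Maza, Montejano and \v S\'amal~\cite{ADMMS20} maximized the number of edges in the smallest color avoiding a rainbow triangle.

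We consider the latter measure for paths. Let $f(k,\ell)$ be the least number such that, for every $\epsilon>0$ and all large $n$, any $k$ graphs on the same $n$ vertices with at least $(f(k,\ell)+\epsilon)\frac{n^2}{2}$ edges each contain a rainbow path of length $\ell$. Babi\'nski and Grzesik~\cite{BG} proved that $f(k,3)$ equals $\lceil k/2\rceil^{-2}$ for $k\le6$ and $\frac1{2k-1}$ for $k\ge7$, and asked for the value of $f(k,\ell)$ when $\ell\ge4$. Results of Im, Kim, Lee and Seo~\cite{IKLS} imply that $f(k,\ell)$ is algebraic, that $f(k,\ell)\le\frac{\ell-1}{k}$, and that $f(\ell,\ell)\le(\frac{\ell-1}{\ell})^2$. Recently, Antoniuk, Grzesik, Prorok and Ruci\'nski~\cite{AGPR} showed that $f(5,4)=f(6,4)=\frac14$ and $f(9,4)=\frac19$, and made a conjecture on the other values of $f(k,4)$. To our knowledge, no value with $k\ge\ell\ge5$ was known.

Our main result treats paths of every length.

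\begin{theorem}\label{thm:main}
Let $k\ge\ell\ge3$, and write $\ell-1=2r+s$ with $s\in\{0,1\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k\le\binom{\ell-1}{2}$, then
\[\left\lceil\frac{k}{\ell-1}\right\rceil^{-2}\le f(k,\ell)\le\left(\frac{k}{\ell-1}\right)^{-2}.\]
In particular, $f(m(\ell-1),\ell)=m^{-2}$ for all integers $2\le m\le\frac\ell2-1$.
\item If $k\ge\binom{\ell-1}{2}$, then, with an absolute implied constant,
\[\frac1{f(k,\ell)}=k-\frac{\ell^2}{4}+O\left(\frac{k}{\sqrt\ell}\right).\]
\item There is $k_0(\ell)$, bounded by a polynomial in $\ell$, such that for $k\ge k_0(\ell)$ we have
\begin{equation}\label{eq:program}
f(k,\ell)=\max\ \min_{c\in[k]}\Big(s\,a_{cr}^2+\sum_{j=0}^{r-1}a_{cj}(a_{cj}+2b_j)\Big).
\end{equation}
The maximum is over nonnegative reals $a_{cj}$, for $c\in[k]$ and $0\le j\le r$, with sum $1$, and $b_j=\sum_{i>j}\sum_{c\in[k]}a_{ci}$. Moreover,
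\begin{equation}\label{eq:expansion}
f(k,\ell)=\frac{r}{(r+1)k}\left(1+\frac{s}{\sqrt{r(r+1)k}}+O_\ell\Big(\frac1k\Big)\right).
\end{equation}
\end{enumerate}
\end{theorem}

By part (ii), the upper bound in (i) fails for $k\ge(\frac12+\epsilon)\ell^2$ and large $\ell$, so the range in (i) is asymptotically best possible. Applying (i) or (ii) when $\ell\to\infty$, and (iii) when $\ell$ is bounded, we obtain the asymptotics of $f$ with no restriction on how $\ell$ behaves.

\begin{corollary}
As $k/\ell\to\infty$,
\[f(k,\ell)=(1+o(1))\cdot\begin{cases}
\dfrac{(\ell-1)^2}{k^2}&\text{for }k\le\binom{\ell-1}{2},\\[3mm]
\dfrac{1-1/\lceil\ell/2\rceil}{k-\ell^2/4}&\text{for }k>\binom{\ell-1}{2}.
\end{cases}\]
\end{corollary}

For $\ell=4$, the case considered in~\cite{AGPR}, the maximum in \eqref{eq:program} reduces to one variable. Here $\{x\}$ denotes the fractional part of $x$.

\begin{corollary}\label{cor:four}
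For all sufficiently large $k$,
\[f(k,4)^{-1/2}=\min_{0\le x<k}\Big((k-1-\lfloor x\rfloor)\big(\sqrt{x^2+1}-x\big)+\sqrt{x^2+1-\{x\}^2}\Big).\]
\end{corollary}

As in \cite{BG,IKLS}, it is convenient to replace paths by walks and graphs by weighted graphs.

\begin{definition}
A \emph{system} consists of graphs $G_1,\dots,G_k$, with loops allowed, on a finite set $V$ with nonnegative vertex weights $w$. Let $\deg_c(v)$ be the total weight of the neighbors of $v$ in color $c$. The \emph{density} of color $c$ is $d_c=\sum_v w(v)\deg_c(v)$. A \emph{rainbow walk} may repeat vertices and pairs of vertices, but not colors. A system is \emph{$\ell$-free} if it has no rainbow walk of length $\ell$. It is \emph{simple} if it has no loops and all weights equal $1$.
\end{definition}

Let $\omega=\omega(k,\ell)$ be the infimum of the total weights of $\ell$-free systems with $d_c\ge1$ for all $c\in[k]$. We will see that $f(k,\ell)=\omega^{-2}$. All lower bounds in Theorem~\ref{thm:main} come from one family of constructions.

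\begin{definition}
For integers $r,s\ge0$, a system is \emph{$(r,s)$-layered} if its vertices are split into layers $L_0,\dots,L_r$ so that
\begin{itemize}[nosep]
\item every $v\in L_j$ with $j<r$ has a label $c(v)\in[k]$, and is joined in color $c(v)$ to itself and to all vertices of the higher layers $L_{j+1},\dots,L_r$,
\item every vertex of the top layer $L_r$ has loops in at most $s$ colors,
\item there are no other edges.
\end{itemize}
\end{definition}

For $r=0$ this is the familiar construction from disjoint cliques. The case $(r,s)=(1,0)$ is the construction of \cite{BG} showing that $\omega^2\le2k-1$ for $\ell\ge3$. It was adapted to $\ell=4$ in \cite{AGPR}, and we claim no novelty for the lower bounds with $\ell\le4$. When $s\le1$, merging vertices of one layer that have the same label or loop color decreases no density. Hence \eqref{eq:program} says exactly that an $(r,s)$-layered system is optimal.

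Section~\ref{sec:general} contains the reduction to systems and other general claims. Parts (i), (ii) and (iii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:few}, \ref{sec:middle} and~\ref{sec:many}, respectively. The first two build on the theorem of Graham and Kleitman~\cite{GK73} about increasing trails, in the form of Friedgut's pedestrian argument (see~\cite{Win08}). The third is a stability argument. Section~\ref{sec:conclusion} describes the cases that remain open.

\section{General claims}\label{sec:general}

We will often use that an $\ell$-free system joins any two vertices in fewer than $\ell$ colors. The equivalence of paths and walks in the next claim is known~\cite{BG,IKLS}; we include a direct proof.

\begin{claim}\label{cla:walks}
We have $f(k,\ell)=\omega^{-2}$. Moreover, for every $W>\omega$ there are positive integers $n,t$ with $n/t<W$ and a simple $\ell$-free system on $n$ vertices with exactly $\binom{t+1}{2}$ edges in each color.
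\end{claim}

\begin{proof}
Take an $\ell$-free system with all densities at least $1$. For a small $\eta>0$ and a large $t$, replace each vertex $v$ by $\lceil(1+\eta)w(v)t\rceil$ vertices, each loop by a clique, and each other edge by a complete bipartite graph. The resulting simple system is $\ell$-free and has at least $\binom{t+1}{2}$ edges in each color. This gives the second statement and $f(k,\ell)\ge\omega^{-2}$.

Conversely, take $k$ graphs on a set $V$ of $n$ vertices with no rainbow path of length $\ell$. For sequences of at most $\ell$ distinct colors define sets recursively: $R_\emptyset=V$, and $R_{c\pi}$ consists of the vertices having at least $\ell$ neighbors in color $c$ in $R_\pi$. If $\pi$ has length $\ell$, then $R_\pi$ is empty, since from any of its vertices a rainbow path could be built greedily.

For every sequence $c\pi$ and every $v\notin R_{c\pi}$, delete the edges of color $c$ between $v$ and $R_\pi$. This removes $O_{k,\ell}(n)$ edges. By induction, every remaining walk with color sequence $\pi$ starts in $R_\pi$, so the remaining system is $\ell$-free. Some color therefore has at most $\omega^{-2}n^2/2$ remaining edges, and $f(k,\ell)\le\omega^{-2}$.
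\end{proof}

\begin{claim}\label{cla:layered}
Let $r,s\ge0$ be integers with $2r+s=\ell-1$. Every $(r,s)$-layered system is $\ell$-free. For $x>0$ and $y\ge0$, there is such a system with total weight $W=x+ry$ and top layer of weight $x$ in which at least
\[s\lfloor x\rfloor+W^2-x^2-ry^2-r\]
colors have density at least $1$.
\end{claim}

\begin{proof}
If a rainbow walk reaches a vertex $v\notin L_r$ from above or along a loop, then it has just used the color $c(v)$, so its next step leads to a lower layer. Thus the walk consists of at most $r$ steps up, at most $s$ loops at a top vertex, and at most $r$ further steps.

Give the top layer weight $x$ and every other layer weight $y$. Top vertices of weight $1$ provide $s\lfloor x\rfloor$ colors. A layer with weight $b$ above it provides $\lfloor2by\rfloor$ new colors, each being the label of a vertex of weight $\frac1{2b}$. The sum of $2by$ over these $r$ layers is $W^2-x^2-ry^2$.
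\end{proof}

In a simple system, let $p_S(v)$ be the largest length of a rainbow walk that starts at $v$ and uses only colors from a set $S$. Put $P(S)=\sum_vp_S(v)$.

\begin{claim}\label{cla:gain}
Let $v_0v_1\dots v_j$, where $j\ge2$, be a rainbow walk whose set of colors $T$ is disjoint from $S$. If its first color is $a$ and its last color is $b$, then
\[P(S\cup T)\ge P(S)+j\min\{\deg_a(v_1),\deg_b(v_{j-1})\}.\]
\end{claim}

\begin{proof}
Let $N$ be the neighborhood of $v_1$ in color $a$, and $N'$ that of $v_{j-1}$ in color $b$. Choose $z\in N\cup N'$ maximizing $p_S$. By symmetry we may assume that $z\in N'$. For every $u\in N$, the walk $uv_1\dots v_{j-1}z$ shows that $p_{S\cup T}(u)\ge j+p_S(z)\ge j+p_S(u)$. At the other vertices $p_{S\cup T}\ge p_S$.
\end{proof}

\section{Few colors}\label{sec:few}

If every color contains a large matching, the pedestrian argument gives a long rainbow walk. The obstacle is that the edges of a color may be concentrated at vertices of large degree. The next claim shows that one well-chosen walk compensates for all such vertices at once.

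\begin{claim}\label{cla:pedestrians}
Consider a simple $\ell$-free system on $n$ vertices in which every color has maximum degree at most $\Delta$. For an integer $t\ge1$ let $\Phi=\sum_c\min\{t,\frac{2e(G_c)}{t+1}\}$. Then
\[\Phi\le\Big(\ell-1+\frac{2\Delta}{t}\Big)n\qquad\text{and}\qquad\Phi\le\max\Big\{\ell-1,\ \frac{2n}{t}+1\Big\}\,n.\]
\end{claim}

\begin{proof}
Call a color $c$ \emph{heavy} at a vertex $u$ if $\deg_c(u)>t$. Let $h(u,c)$ be the largest length of a rainbow walk starting at $u$ and avoiding $c$. Define
\[\beta=\max\big\{(h(u,c)+1)(\deg_c(u)-t):\ c\text{ is heavy at }u\big\},\]
with $\beta=0$ if there is no such pair.

There is a set of colors $S$ with
\begin{equation}\label{eq:bonus}
P(S)\ge t|S|+\beta.
\end{equation}
If $\beta=0$, take $S=\emptyset$. Otherwise take a pair $(u,c)$ attaining $\beta$, and let $S$ consist of $c$ and the colors of a walk attaining $h(u,c)$. Each neighbor $v$ of $u$ in color $c$ has $p_S(v)=|S|=h(u,c)+1$, which gives \eqref{eq:bonus}.

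From now on, let $S$ be an inclusion-maximal set satisfying \eqref{eq:bonus}. By Claim~\ref{cla:gain} with $j=2$, no vertex has two heavy colors outside $S$. Let $H$ be the set of vertices that have one. For $u\in H$ denote this color by $c(u)$, and put $D_u=\deg_{c(u)}(u)-t$ and $h_u=h(u,c(u))$.

Deleting $D_u$ edges of color $c(u)$ at every $u\in H$ leaves each color outside $S$ with maximum degree at most $t$. By Vizing's theorem~\cite{Viz64}, such a graph is a union of $t+1$ matchings. Hence there are matchings $M_c\subseteq G_c$, for $c\notin S$, with
\begin{equation}\label{eq:matchings}
\sum_{c\notin S}2|M_c|\ge\sum_{c\notin S}\frac{2e(G_c)}{t+1}-\frac2t\sum_{u\in H}D_u.
\end{equation}

Fix a set $Q\subseteq H$ and place a pedestrian on every vertex. Go through the colors $c\notin S$ in any order. For each edge of $M_c$, the two pedestrians at its ends swap places, unless one of them started at a vertex $u\in Q$ with $c(u)=c$. At most $|Q|$ swaps are canceled in total, and each vertex always holds exactly one pedestrian. At the end, the pedestrian standing at a vertex $v$ continues along a rainbow walk of length $p_S(v)$ with colors in $S$.

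Every pedestrian has traversed a rainbow walk. Let $\lambda_u$ be its length for the one who started at $u$. Then $\lambda_u\le\ell-1$ for all $u$, and $\lambda_u\le h_u$ for $u\in Q$. Also $\sum_u\lambda_u\ge\sum_{c\notin S}2|M_c|-2|Q|+P(S)$. Together with \eqref{eq:bonus} and \eqref{eq:matchings} this yields
\begin{equation}\label{eq:phi}
\Phi\le\sum_u\lambda_u+2|Q|+\frac2t\sum_{u\in H}D_u-\beta.
\end{equation}
The choice $Q=\emptyset$ gives the first bound.

For the second bound take $Q=\{u\in H: h_u+1<2n/t\}$. The definition of $\beta$ implies that $\beta\ge\frac1n\sum_{u\in H}(h_u+1)D_u$, so \eqref{eq:phi} gives
\[\Phi\le\sum_u\lambda_u+2|Q|+\sum_{u\in H}D_u\Big(\frac2t-\frac{h_u+1}{n}\Big).\]
A vertex outside $Q$ contributes at most $\ell-1$ to the right-hand side. As $D_u\le n$, a vertex $u\in Q$ contributes at most
\[h_u+2+n\Big(\frac2t-\frac{h_u+1}{n}\Big)=\frac{2n}{t}+1.\qedhere\]
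\end{proof}

We can now prove part (i) of Theorem~\ref{thm:main}. Claim~\ref{cla:layered} with $r=0$ gives $\omega\le\lceil\frac k{\ell-1}\rceil$. Suppose that $\omega<\frac k{\ell-1}$. Claim~\ref{cla:walks} provides a simple $\ell$-free system with $\Phi=kt$ and
\[\frac nt<\frac{k}{\ell-1}\le\frac{\ell-2}{2}.\]
The second bound of Claim~\ref{cla:pedestrians} then reads $kt\le(\ell-1)n$, a contradiction.

\section{An intermediate number of colors}\label{sec:middle}

The upper bound in part (ii) follows from an inequality valid for all $k$ and $\ell$.

\begin{claim}\label{cla:middle}
$k\le\omega^2+\ell^2/4+19\sqrt\ell\,\omega$.
\end{claim}

\begin{proof}
Take a simple $\ell$-free system on $n$ vertices with exactly $\binom{t+1}{2}$ edges in each color, and let $q=\sqrt\ell$. Call a color $c$ \emph{dominant} at $u$ if $\deg_c(u)\ge qt$. A \emph{passage} is a rainbow walk $v_0\dots v_j$ with $j\ge2$ whose first color is dominant at $v_1$ and whose last color is dominant at $v_{j-1}$.

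Choose a maximal family of passages with disjoint sets of colors, and let $S$ be the set of all their colors. Repeated use of Claim~\ref{cla:gain} gives $qt|S|\le P(S)\le\ell n$, so $t|S|\le qn$. Discard the colors of $S$. No passage remains, and in particular every vertex has at most one dominant color.

Let $A_c$ be the set of vertices at which $c$ is dominant, and let $A=\bigcup_cA_c$. For $u\in A_c$ write $c(u)=c$. Counting the edges of color $c$ gives $|A_c|\le2t/q$. Call an edge meeting $A$ \emph{owned} if its color is $c(u)$ for an end $u\in A$, and \emph{stray} otherwise.

To count stray edges, fix a vertex $v$. To every stray edge $uv$ with $u\in A$ and color $i$ assign the pair $\{i,c(u)\}$. Any two such pairs intersect, as otherwise there would be a passage of length $4$ centered at $v$. So if $\{a,b\}$ is one of them, then each of these edges has color $a$ or $b$, or has $u\in A_a\cup A_b$. There are at most $2qt$ edges of the first kind, because the color of a stray edge is not dominant at $v$. There are at most $\ell\cdot4t/q=4qt$ edges of the second kind. Hence the number of stray edges is at most $6qtn$.

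Next, let $F$ be the graph of pairs $uv$ carrying two owned edges, necessarily of colors $c(u)$ and $c(v)$. If $e(F)>2qtn$, then $F$ has a subgraph of minimum degree larger than $2qt=\ell\cdot2t/q$. In it we can greedily find a walk $u_0\dots u_\ell$ with distinct colors $c(u_i)$. Using color $c(u_i)$ on $u_iu_{i+1}$ makes it rainbow, which is impossible. So $e(F)\le2qtn$.

Put $x=n-|A|$. We have shown that at most $\frac12(n^2-x^2)+8qtn$ edges meet $A$. Outside $A$ all degrees are below $qt$, so the first bound of Claim~\ref{cla:pedestrians} applies there with $\Delta=qt$. Altogether,
\[kt\le t|S|+(\ell-1+2q)x+\frac{n^2-x^2}{t}+16qn\le\frac{n^2}{t}+\frac{\ell^2t}{4}+19qn.\]
Divide by $t$ and apply Claim~\ref{cla:walks}.
\end{proof}

Now let $k\ge\binom{\ell-1}{2}$, so that $\ell^2=O(k)$. Since $\omega^2\le2k-1$, Claim~\ref{cla:middle} gives $\omega^2\ge k-\ell^2/4-O(k/\sqrt\ell)$.

For the opposite inequality we may assume that $\ell$ is large, because $\omega^2\le2k-1$ settles bounded $\ell$. Define $W$ by $W^2=k-\ell^2/4+\gamma k/\sqrt\ell$, where $\gamma$ is a large absolute constant. For large $\ell$ we have $\ell^2/4\le W^2\le2k$. Apply Claim~\ref{cla:layered} with $r=\lfloor\sqrt\ell\rfloor$, $s=\ell-1-2r$, $x=\lfloor\ell/2\rfloor$ and $y=(W-x)/r$. The number of colors obtained is at least
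\[W^2+\frac{\ell^2}{4}-O(\ell^{3/2})-\frac{W^2}{r}\ge k+\frac{\gamma k}{\sqrt\ell}-O\Big(\frac{k}{\sqrt\ell}\Big),\]
with implied constants independent of $\gamma$. This is at least $k$ when $\gamma$ is large enough. Thus $\omega\le W$, which completes the proof of part (ii).

\section{Many colors}\label{sec:many}

In this section $\ell-1=2r+s$ with $s\in\{0,1\}$, and the factors hidden in $O(\cdot)$ are bounded by polynomials in $\ell$. Consider an $\ell$-free system of total weight $W=(r+1)m$ with $d_c\ge1$ for all $c\in[k]$. Since $k\le\ell W^2$, a suitable choice of $k_0(\ell)$ lets us assume that $m$ exceeds any fixed polynomial in $\ell$.

Our goal is to find an $(r,s)$-layered system with total weight at most $W$, top layer of weight at least $m/2$, and all $k$ densities at least $1$. We are done if Claim~\ref{cla:layered} with $x=y=m$ provides $k$ colors, so we may assume that
\begin{equation}\label{eq:klarge}
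k\ge r(r+1)m^2+sm-r-1.
\end{equation}

Let $U_0=V$, and let $U_{j+1}$ be the set of vertices having edges of at least $\ell$ different colors to $U_j$. By induction, $U_{j+1}\subseteq U_j$. A rainbow walk ending in $U_{j+1}$ has fewer than $\ell$ colors, so it extends by one step to $U_j$. Doing this repeatedly at both ends, we obtain:
\begin{equation}\label{eq:extend}
\text{a rainbow walk of length $p$ from $U_i$ to $U_j$ satisfies } i+p+j\le2r+s.
\end{equation}
Taking $p=0$ shows that $U_{r+1}=\emptyset$. So the sets $V_j=U_j\setminus U_{j+1}$, for $0\le j\le r$, partition $V$. We call them \emph{levels}.

By \eqref{eq:extend} with $p=2$, all edges from a vertex $v$ to the top level $V_r$ have the same color. If there is such an edge, we call its color the \emph{label} of $v$ and denote it by $c(v)$. If $s=0$, then by \eqref{eq:extend} there are no edges inside $V_r$, so the top vertices have no labels.

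For $v\in V_j$, let $K(v)$ consist of the colors of all edges from $v$ to $U_j$, together with the colors of one longest closed rainbow walk starting at $v$. Then $|K(v)|\le2\ell$. Hence the sets $Y_c=\{v:c\in K(v)\}$ satisfy $\sum_cw(Y_c)\le2\ell W$.

An edge of color $c$ is \emph{special} if both its ends are in $Y_c$, and \emph{ordinary} otherwise. Let $\sigma_c$ and $o_c$ be their contributions to $d_c$. An ordinary edge joins two different levels, and its color is not in $K(v)$ for its higher end $v$. No pair of vertices carries two ordinary edges, as they would extend the closed walk chosen at the higher end.

Let $\mu$ be the sum of $w(u)w(v)$ over the ordered pairs from different levels that carry no ordinary edge. Then $\sum_co_c=W^2-\sum_jw(V_j)^2-\mu$. Summing the inequalities $1\le\min\{1,o_c\}+\min\{1,\sigma_c\}$ over all colors and using \eqref{eq:klarge}, we get
\begin{equation}\label{eq:stability}
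sm-r-1+\sum_j(w(V_j)-m)^2+\mu+\sum_c\max\{0,o_c-1\}\le\sum_c\min\{1,\sigma_c\}.
\end{equation}
As $\sigma_c\le w(Y_c)^2$, the right-hand side is at most $\sum_cw(Y_c)=O(m)$. Therefore
\begin{equation}\label{eq:errors}
w(V_j)=m+O(\sqrt m),\qquad\mu=O(m),\qquad\sum_c\max\{0,o_c-1\}=O(m).
\end{equation}

We use these estimates to find a large, well-behaved part of the system.

\begin{claim}\label{cla:core}
There are sets $C_j\subseteq V_j$, for $0\le j\le r$, with $w(V_j\setminus C_j)=O(\sqrt m)$ such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item in $C=\bigcup_jC_j$, the vertices with any given label have total weight at most $3$,
\item for $j<r$, every $u\in C_j$ has a label and is joined in color $c(u)$ to a subset of $C_{j+1}$ of weight at least $m/2$,
\item if $s=1$, then every vertex of $C_r$ has a label.
\end{enumerate}
\end{claim}

\begin{proof}
Let $B_1$ be the set of vertices $v$ for which the vertices on other levels not joined to $v$ by an ordinary edge have weight more than $m/4$. Then $w(B_1)\le4\mu/m=O(1)$.

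Every $v\notin B_1\cup V_r$ has ordinary edges to a subset of $V_r$ of weight at least $m/2$, and all of them have color $c(v)$. So if such vertices with label $c$ have total weight $a_c$, then $o_c\ge a_cm$. When $a_c\ge2/m$, this gives $o_c-1\ge a_cm/2$. By \eqref{eq:errors}, the set $B_2$ of vertices $v\notin B_1\cup V_r$ with $a_{c(v)}\ge2/m$ has weight $O(1)$.

Put $B=B_1\cup B_2$ and $Z=V\setminus(B\cup V_r)$. Every label occupies weight less than $2/m$ in $Z$. We need the following observation.

\begin{quote}
$(*)$ Let $u\in Z$ be joined in a color $a\ne c(u)$ to a vertex $v\notin B$ on the same or a higher level. Then $v\in Z$ and $c(v)\in K(u)$.
\end{quote}

Indeed, $v\notin V_r$ by the definition of $c(u)$. If $c(u)$, $a$ and $c(v)$ were distinct, there would be a rainbow walk of length $3$ from $V_r$ to $V_r$, contrary to \eqref{eq:extend}. Hence $c(v)\in\{a,c(u)\}\subseteq K(u)$.

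Let $z_c$ be the weight of the vertices of $V_r$ with label $c$. We split the special edges into three groups.

The edges inside $V_r$ contribute at most $z_c^2$ to $\sigma_c$.

The edges meeting $B$ contribute at most $2w(B\cap Y_c)w(Y_c)$ to $\sigma_c$. By the Cauchy--Schwarz inequality, the square roots of these numbers sum to at most $\sqrt{2\cdot2\ell w(B)\cdot2\ell W}=O(\sqrt m)$.

Each remaining special edge has an end $u\in Z$ whose other end $v\notin B$ is on the same or a higher level. If its color is $c(u)$, then $c(u)\in K(v)$, because the edge is special. Otherwise $(*)$ applies. In both cases one end lies in $Z$ and its label is in the set $K(\cdot)$ of the other end. So these edges contribute at most $2\cdot W\cdot2\ell\cdot\frac2m\cdot\ell=O(1)$ to $\sum_c\sigma_c$.

Since $\min\{1,x\}\le\sqrt x$, the three estimates give
\[\sum_c\min\{1,\sigma_c\}\le\sum_c\min\{1,z_c\}+O(\sqrt m).\]
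If $s=1$, then \eqref{eq:stability} and \eqref{eq:errors} now imply that $\sum_c\min\{1,z_c\}\ge w(V_r)-O(\sqrt m)$. Thus the set $B_3$ of vertices of $V_r$ that have no label, or have a label $c$ with $z_c>2$, has weight $O(\sqrt m)$. If $s=0$, let $B_3=\emptyset$.

Define $C_j=V_j\setminus(B\cup B_3)$. Properties (a) and (c) are immediate. For $j<r$, a vertex $u\in C_j$ has neighbors of total weight at least $\frac34m-O(\sqrt m)$ in $C_{j+1}$. By $(*)$, all of them except for weight $4\ell/m$ are joined to $u$ in color $c(u)$. This proves (b).
\end{proof}

In what follows, conditions of the form ``avoids $c(u)$'', ``$a\ne c(u)$'' or ``$c(u)\notin K(v)$'' are regarded as satisfied when $u$ has no label.

\begin{claim}\label{cla:climb}
If a rainbow walk of length $p$ from $U_j$ to a vertex $u\in C_i$ avoids $c(u)$, then $j+p\le i$.
\end{claim}

\begin{proof}
If $i<r$, extend the walk in color $c(u)$ to a vertex of $C_{i+1}$ whose label is not among the colors of the extended walk. This is possible by (b), because by (a) these colors exclude weight at most $3\ell$. Repeat until the walk reaches $C_r$. If $s=1$, use (c) to make one more step inside $V_r$. We obtain a rainbow walk of length $p+r-i+s$ from $U_j$ to $U_r$, and \eqref{eq:extend} gives $j+p\le i$.
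\end{proof}

Call a vertex $v\in V_j$ \emph{bad} if the edges from $v$ to $U_j$ have at least two colors. No vertex of $V_r$ is bad.

\begin{claim}\label{cla:bad}
Every bad vertex $v$ lies outside $C$ and satisfies $\sum_c\deg_c(v)\le(r-1)m+O(\sqrt m)$.
\end{claim}

\begin{proof}
Let $v\in V_j$, where $j<r$. The vertices outside $C$ have weight $O(\sqrt m)$, and the vertices of $C$ with labels in $K(v)$ have weight at most $6\ell$. Together they contribute $O(\sqrt m)$ to $\sum_c\deg_c(v)$.

Consider any other neighbor $u$ of $v$. Thus $u\in C_i$ for some $i$, and $c(u)\notin K(v)$. Let $a$ be the color of an edge $uv$. If $a=c(u)$, then $a\notin K(v)$, so $i<j$. Suppose that $a\ne c(u)$. Since $v$ is bad, it is joined to some $z\in U_j$ in a color $b\ne a$. We have $b\ne c(u)$, because $b\in K(v)$. Claim~\ref{cla:climb} applied to the walk $zvu$ gives $i\ge j+2$.

It follows that $i\notin\{j,j+1\}$. Moreover, $u$ and $v$ are joined in only one color. For $i<j$ this color must be $c(u)$. For $i\ge j+2$, two colors would give a rainbow walk $uvu$ avoiding $c(u)$, contrary to Claim~\ref{cla:climb}. Hence these neighbors lie on $r-1$ levels and contribute at most $(r-1)m+O(\sqrt m)$.

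Finally, the neighbors of $v$ in $C_{j+1}$ have weight at most $6\ell$, so $v\notin C_j$ by (b).
\end{proof}

We are ready to build the layered system. Delete all bad vertices. Every remaining vertex uses at most one color on the edges to its own and higher levels. Label it with this color, or arbitrarily if there is none. An edge between two levels has the label of its lower end. An edge inside a level has the common label of its ends, and there is no edge inside $V_r$ if $s=0$. So merging the vertices with the same level and label, and adding the missing edges, produces an $(r,s)$-layered system. These two operations decrease no density.

Let $D$ be the weight of the layers $L_1,\dots,L_r$ of this system. They contain $C_1,\dots,C_r$, so $D\ge rm-O(\sqrt m)$, and the top layer has weight at least $m/2$. For every bad vertex $v$ and every color $c$, add to $L_0$ a vertex with label $c$ and weight $w(v)\deg_c(v)/D$. It increases $d_c$ by at least $2w(v)\deg_c(v)$, which is at least what was lost by deleting $v$. By Claim~\ref{cla:bad}, we have $\sum_c\deg_c(v)\le D$, so the added weight does not exceed the deleted weight. This achieves our goal and proves \eqref{eq:program}.

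It remains to derive \eqref{eq:expansion}. Increase the weight of the top layer so that the total weight is exactly $W$, and let $y_j=w(L_j)$. For a color $c$, let $a_c$ be the weight of the vertices with label $c$ below the top. Let $z_c$ be the weight of the top vertices with a loop in color $c$, and let $e_c$ be the contribution to $d_c$ of the edges between layers. Then $1\le e_c+a_c^2+z_c^2$ and $e_c\ge2a_cy_r\ge a_cm$. Distinguishing whether $a_c\ge1/m$ and whether $z_c\ge1$, we obtain $1\le e_c+a_c/m+z_c$. Summing over the colors gives
\[k\le W^2-\sum_jy_j^2+(r+1)+sy_r\le r(r+1)m^2+sm+r+2,\]
where we used $\sum_jy_j^2\ge(r+1)m^2+(y_r-m)^2$. Combining this with Claim~\ref{cla:layered} for $x=y=m$, we see that $m=\omega/(r+1)$ satisfies
\[\big|k-r(r+1)m^2-sm\big|\le r+2.\]
Solving for $m$ yields \eqref{eq:expansion} and finishes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:four}]
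Consider a $(1,1)$-layered system in which the top vertex with a loop in color $c$ has weight $x_c$, and let $x=\sum_cx_c$. When minimizing the total weight, we may assume that $x<k$ and that all $x_c\le1$. To reach density $1$, color $c$ needs weight $\sqrt{x^2+1-x_c^2}-x$ in the lower layer. This is concave in $x_c$. Hence, for a fixed $x$, the sum over all colors is smallest when $\lfloor x\rfloor$ of the numbers $x_c$ equal $1$, one equals $\{x\}$, and the others equal $0$. Adding $x$ gives the stated expression.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} falls short of determining $f(k,\ell)$ exactly in two situations. The first is $\binom{\ell-1}{2}<k<k_0(\ell)$, where the constructions of Section~\ref{sec:middle} trade layers for colors at the top. It is natural to ask whether for every $k\ge\ell^2$ some $(r,s)$-layered system with $2r+s=\ell-1$ is optimal.

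The second is $k\le\binom{\ell-1}{2}$ with $k$ not divisible by $\ell-1$. Here the pattern known for $\ell=3$ does not persist, since the lower bound in part (i) can be improved. Let $k=m(\ell-1)+j$ with $m\ge1$ and $1\le j\le\frac\ell2-1$. Take $m$ vertices with $\ell-1$ loops each, all in different colors. Give one of them, $z$, the weight $\sqrt{1-(\ell-1)^{-2}}$, and give the others weight $1$. Add $\ell-1$ vertices of weight $\frac1{\ell-1}$, joined to each other and to themselves in the remaining $j$ colors, and give each of them a loop in a different color of $z$. A rainbow walk on the added vertices has length at most $2j+1<\ell$. All densities equal $1$, so $f(k,\ell)>(m+1)^{-2}$. For $k=\ell=4$ this recovers the lower bound $153-108\sqrt2$ of \cite{AGPR}. It is conjectured there to be tight, and we do not settle that conjecture.

\end{document}
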